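\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{remark}[thm]{Remark}

\newcommand{\re}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title{A short proof of the central limit theorem for the Euler--Maruyama
error on random partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fukasawa and Ob\l\'oj found the limit law of the normalised error of the
Euler--Maruyama scheme along stopping times that obey a symmetry condition.
We give a short proof which uses no limit theorem for martingales or for
stochastic differential equations. Variation of constants reduces the error
to one It\^o integral, an $L^2$ estimate averages its integrand, and a
bounded exponential martingale gives its characteristic function. Tightness
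of the error, which the original theorem assumes, becomes a conclusion.
Hitting times of spheres therefore reduce the asymptotic conditional
variance by the factor $(d+2)/d$ for every non-exploding equation with
$C^1$ coefficients.
\end{abstract}

\section{Introduction}
Let $W=(W^1,\dots,W^d)$ be a standard Brownian motion and put $W^0(s)=s$.
We consider the stochastic differential equation (SDE)
\begin{equation}\label{sde}
\dd X(s)=\sum_{j=0}^d f_j(X(s))\,\dd W^j(s),
\end{equation}
where $f_0,\dots,f_d$ are $C^1$ vector fields on an open set
$\mathbb{D}\subset\re^p$. To simulate $X$, one chooses stopping times
$\pi^n_m$ and freezes the coefficients between them. With $\pi^n(s)=\pi^n_m$
for $\pi^n_m\le s<\pi^n_{m+1}$, this gives the Euler--Maruyama scheme
\begin{equation}\label{em}
\dd X^n(s)=\sum_{j=0}^d f_j(X^n(\pi^n(s)))\,\dd W^j(s),\qquad X^n(0)=X(0).
\end{equation}

Kurtz and Protter~\cite{KP} related the error $U^n=\sqrt n\,(X^n-X)$ to the
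integrals $\int\xi^{n,l}\,\dd W^j$, where
\begin{equation*}
\xi^{n,l}(s)=\sqrt n\,\bigl(W^l(s)-W^l(\pi^n(s))\bigr),\qquad 0\le l\le d.
\end{equation*}
If these integrals converge to limits $Z^{l,j}$ in a sufficiently strong
sense, then $U^n$ converges in law to the solution of
\begin{equation}\label{SDEU}
\dd U=\sum_{j=0}^d A_jU\,\dd W^j+\dd F,\qquad
\dd F=-\sum_{l,j=0}^d A_jf_l(X)\,\dd Z^{l,j},\qquad U(0)=0.
\end{equation}
Here $A_j=Df_j(X)$ is the Jacobian matrix along $X$. When $Z$ has zero
covariation with $W$, the solution is
\begin{equation}\label{Uint}
U=Y\int_0^\cdot Y^{-1}\dd F,\qquad\text{where}\quad
\dd Y=\sum_{j=0}^d A_jY\,\dd W^j,\quad Y(0)=I.
\end{equation}

The partition $\pi^n_m=m/n$ is treated in \cite{KP} and by Jacod and
Protter~\cite{JP}. Discretisation errors along random partitions have been
studied by Fukasawa~\cite{F}, Lindberg and Rootz\'en~\cite{LR}, and Gobet
and Stazhynski~\cite{GS}, among others. Fukasawa and Ob\l\'oj~\cite{FO}
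identified $Z$ for a symmetric class of partitions with non-Gaussian
increments in any dimension, and showed that hitting times of spheres are
optimal in that class. Their proof localises $X$ and $X^n$ on compact sets,
applies Jacod's stable limit theorem \cite[Theorem~IX.7.3]{JS} to the
forcing term, and uses a tightness criterion for semimartingales. It then
identifies the subsequential limits of $U^n$ as solutions of (\ref{SDEU}).
A stable limit theorem followed by a convergence theorem for linear
equations is also the method of recent work on other schemes, such as
\cite{FHK}.

In this paper we prove the theorem of \cite{FO} without either of these
results, and under fewer assumptions. We multiply $U^n$ by $Y^{-1}$ before
taking any limit. Up to a negligible term, what remains is an It\^o integral
of $\xi^n$ against continuous weights that do not depend on $n$. Its
brackets can be computed path by path, so no localisation on compact sets is
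needed, and no limit of a sequence of SDEs has to be identified. The tools
are It\^o's formula, the inequalities of Doob and Burkholder--Davis--Gundy
(BDG), characteristic functions, and the representation of a continuous
local martingale as a time-changed Brownian motion; see \cite{RY}.

Our contribution is this arrangement of the argument; the separate devices
are known. Podolskij, Veliyev and Yoshida~\cite[Section~3]{PVY} apply
variation of constants before the limit, for a scalar equation with
Lipschitz coefficients and equal steps, and attribute the resulting
expansion to \cite{JP}. Centring each step to obtain a small martingale, as
in our Step~1, is the method of \cite{F,FO} and \cite[Lemma~2.8]{LR}, and we
approximate weights as in \cite[Lemma~2.4]{LR}. The conclusion of Step~2 is
a case of results of Rootz\'en~\cite{R}, Lindberg and Rootz\'en~\cite{LR}
and Jacod. We prove it directly, by a continuous-time form of the mean-one
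product argument of McLeish~\cite{M} and Hall and
Heyde~\cite[Chapter~3]{HH}. For equal steps, tightness is already derived
rather than assumed in \cite{JP,PQS}.

Section~2 states the central limit theorem, Section~3 applies it to
efficient schemes, and Section~4 contains the proofs.

\section{Central limit theorem for the error process}
Let $\{\mathcal{F}_s\}$ be the augmented filtration of $W$. We assume that
(\ref{sde}), started at a given point, has a strong solution $X$ which stays
in $\mathbb{D}$ for all time. We set $f_j=0$ outside $\mathbb{D}$, so that
(\ref{em}) is always defined. This changes nothing if the scheme stays in
$\mathbb{D}$.

A partition $\pi^n$ is a sequence of finite stopping times
$0=\pi^n_0\le\pi^n_1\le\cdots$ tending to infinity. Suppressing $n$ where
possible, we write
\begin{gather*}
\Delta_m=\pi^n_m-\pi^n_{m-1},\qquad
\Delta_mW=W(\pi^n_m)-W(\pi^n_{m-1}),\\
\E_{m-1}=\E[\,\cdot\,|\mathcal{F}_{\pi^n_{m-1}}],\qquad
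N^n_\tau=\min\{m\ge0:\pi^n_m\ge\tau\}.
\end{gather*}
The symmetry condition of \cite{FO} asks that, for all $n,m\ge1$ and
$1\le k,l\le d$,
\begin{equation}\label{sym}
\begin{gathered}
\E_{m-1}[(\Delta_mW^l)^3]=0,\qquad
\E_{m-1}\int_{\pi^n_{m-1}}^{\pi^n_m}\xi^{n,k}\xi^{n,l}\,\dd s=0
\quad(k\ne l),\\
\E_{m-1}[(\Delta_mW^l)^4]=\frac1n\,H^n(\pi^n_{m-1})\,\E_{m-1}[\Delta_m],
\end{gathered}
\end{equation}
where $H^n$ is a non-negative progressively measurable process. The
asymptotic condition, up to a finite stopping time $\tau$, is that
\begin{equation}\label{H}
\sum_{m=1}^{N^n_\tau}\E_{m-1}[\Delta_m^2+n^2\Delta_m^4]\to0,\qquad
\sup_{s\le\tau}|H^n(\pi^n(s))-H(s)|\to0
\end{equation}
in probability, for a non-negative progressively measurable process $H$.

\begin{thm}\label{clt}
Fix $t>0$. Suppose that (\ref{sym}) holds, and that (\ref{H}) holds for each
$\tau=\eta_k$ in a sequence of stopping times with $\Prob[\eta_k<t]\to0$.
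Let $\hat W$ be a $d^2$-dimensional standard Brownian motion independent of
$W$, and put
\begin{equation*}
Z^{l,j}=\int_0^\cdot\sqrt{H(s)/6}\;\dd\hat W^{l,j}(s)\quad(1\le l,j\le d),
\qquad Z^{l,j}=0\quad(l=0\text{ or }j=0).
\end{equation*}
Then $(W,U^n)$ converges in law in $C([0,t],\re^{d+p})$ to $(W,U)$, where
$U$ is the solution of (\ref{SDEU}) and is given by (\ref{Uint}).
\end{thm}

We prove this in Section~4.1.

\begin{remark}\upshape
Theorem~\ref{clt} contains \cite[Theorem~2.1]{FO}. That theorem assumes in
addition that the scheme stays in $\mathbb{D}$, that $\sup_{s\le t}|U^n(s)|$
is tight, and that
\begin{equation}\label{G}
\sup_{s\le\tau}|G^n(\pi^n(s))-G(s)|\to0,\qquad
n^2\sum_{m=1}^{N^n_\tau}\E_{m-1}[\Delta_m^6]\to0
\end{equation}
in probability for some process $G$, where
$G^n(\pi^n_{m-1})=1/(n\E_{m-1}[\Delta_m])$. In that notation the last
right-hand side in (\ref{sym}) is $n^{-2}H^n/G^n$, evaluated at
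$\pi^n_{m-1}$. Our proof uses none of these additional assumptions.
\end{remark}

\section{Asymptotically efficient schemes}
The process $G$ in (\ref{G}) measures cost, since the scheme takes about
$nG(s)$ steps per unit time near $s$. By Theorem~\ref{clt}, $H$ measures the
error. Given a positive continuous adapted process $G$, the Gaussian scheme
and the sphere scheme are defined respectively by
\begin{align}
\pi^n_{m+1}&=\pi^n_m+\frac1{nG(\pi^n_m)},\label{gauss}\\
\pi^n_{m+1}&=\inf\Bigl\{s>\pi^n_m:
|W(s)-W(\pi^n_m)|^2=\frac d{nG(\pi^n_m)}\Bigr\}.\label{sphere}
\end{align}
If $G$ is given only on $[0,t]$, we continue it as a constant. The next
statement is the second main result of \cite{FO}, their Theorem~3.1,
together with their Gaussian benchmark.

\begin{thm}\label{eff}
\textup{(i)} Suppose that the assumptions of Theorem~\ref{clt} hold, and
that (\ref{G}) holds for each $\tau=\eta_k$. Then
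\begin{equation*}
H(s)\ge\frac{3d}{(d+2)G(s)}\qquad
\dd s\otimes\dd\Prob\text{-a.e. on }[0,t]\times\Omega.
\end{equation*}
\textup{(ii)} The schemes (\ref{gauss}) and (\ref{sphere}) satisfy
(\ref{sym}), (\ref{H}) and (\ref{G}) for every finite stopping time $\tau$,
with $H=3/G$ and $H=3d/((d+2)G)$ respectively.
\end{thm}

For completeness we prove this in Section~4.2. The moment identity used
there is the one in \cite{FO}, and we claim no novelty for it.

\begin{remark}\upshape
By the two theorems, the errors of (\ref{gauss}) and (\ref{sphere})
converge, and their limits satisfy
\begin{equation*}
U_{\mathrm{sphere}}\stackrel{\mathrm{law}}{=}
\sqrt{\frac d{d+2}}\;U_{\mathrm{Gauss}}.
\end{equation*}
There is no tightness left to check, so no Lipschitz or growth condition on
the coefficients is needed.
\end{remark}

\section{Proofs}
\subsection{Proof of Theorem \ref{clt}}
On $\{\eta_k\ge t\}$, the quantities in (\ref{H}) for $\tau=t$ are at most
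those for $\tau=\eta_k$. Hence (\ref{H}) holds with $\tau=t$. Write
$N=N^n_t$ and $\xi^n=(\xi^{n,1},\dots,\xi^{n,d})$. It suffices to show that
every subsequence has a further subsequence along which the conclusion
holds, so we pass to subsequences without changing notation.

We recall the variation of constants formula. The matrix $Y$ is invertible,
with $\dd Y^{-1}=-Y^{-1}(\sum_{j=0}^dA_j\,\dd W^j-\sum_{j=1}^dA_j^2\,\dd s)$.
If $\dd V=\sum_{j=0}^dA_jV\,\dd W^j+\dd\Lambda$ for a continuous
semimartingale $\Lambda$, the product rule gives
\begin{equation}\label{voc}
\dd(Y^{-1}V)=Y^{-1}\Bigl(\dd\Lambda
-\sum_{j=1}^dA_j\,\dd\langle\Lambda,W^j\rangle\Bigr).
\end{equation}
Define the continuous adapted processes $\Phi_{l,j}=-Y^{-1}A_jf_l(X)$ and
\begin{equation*}
M^n=\sum_{l,j=1}^d\int_0^\cdot\Phi_{l,j}\,\xi^{n,l}\,\dd W^j,\qquad
M=\sum_{l,j=1}^d\int_0^\cdot\Phi_{l,j}\,\dd Z^{l,j}.
\end{equation*}
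Taking $\Lambda=F$ in (\ref{voc}) gives $U=YM$, which is (\ref{Uint}). After
averaging $\xi^n$, we show that $YM^n$ converges to $YM$ and that $U^n-YM^n$
is negligible.

\medskip\noindent
{\bf Step 1)}: \emph{Along a subsequence, almost surely,
\begin{gather}
\max_{m\le N}\Delta_m\to0,\qquad\int_0^t|\xi^{n,0}|^2\,\dd s\to0,
\label{mesh}\\
\int_0^\cdot\phi\,\xi^{n,l}\,\dd s\to0,\qquad
\int_0^\cdot\phi\,\xi^{n,k}\xi^{n,l}\,\dd s\to
\frac{\delta^{k,l}}6\int_0^\cdot\phi H\,\dd s\label{avg}
\end{gather}
uniformly on $[0,t]$, for $1\le k,l\le d$ and simultaneously for all
functions $\phi$ that are continuous apart from finitely many jumps.}

\smallskip
Let $\psi$ be either $\xi^{n,l}$ or
$\xi^{n,k}\xi^{n,l}-\frac16\delta^{k,l}H^n(\pi^n(\cdot))$. Put
$H_m=H^n(\pi^n_{m-1})$, let $S_m$ be the maximum of $|W-W(\pi^n_{m-1})|$ on
$[\pi^n_{m-1},\pi^n_m]$, and set
\begin{equation*}
\zeta_m=\int_{\pi^n_{m-1}}^{\pi^n_m}\psi\,\dd s,\qquad
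\beta_m=\Delta_m(1+H_m+n\Delta_m+nS_m^2).
\end{equation*}
Then $\int_{\pi^n_{m-1}}^{\pi^n_m}|\psi|\,\dd s\le\beta_m$. Since
$2\Delta_m^2S_m^4\le\Delta_m^4+S_m^8$ and, by BDG,
$\E_{m-1}[S_m^8]\le C\,\E_{m-1}[\Delta_m^4]$, we have
\begin{equation*}
\E_{m-1}[\beta_m^2]\le C\varepsilon_m,\qquad
\varepsilon_m:=(1+H_m^2)\,\E_{m-1}[\Delta_m^2+n^2\Delta_m^4],
\end{equation*}
with constants depending only on $d$. By (\ref{H}), $H$ is a uniform limit
of step functions on $[0,t]$, hence almost surely bounded there. So
(\ref{H}) gives $\sum_{m\le N}\varepsilon_m\to0$ in probability.

On $\{\varepsilon_m<\infty\}$, It\^o's formula for $x^3$ and $x^4$ gives
\begin{equation}\label{ito}
\begin{split}
\E_{m-1}\int_{\pi^n_{m-1}}^{\pi^n_m}\xi^{n,l}\,\dd s
&=\frac{\sqrt n}3\,\E_{m-1}[(\Delta_mW^l)^3],\\
\E_{m-1}\int_{\pi^n_{m-1}}^{\pi^n_m}(\xi^{n,l})^2\,\dd s
&=\frac n6\,\E_{m-1}[(\Delta_mW^l)^4].
\end{split}
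\end{equation}
The stochastic integrals drop out because their brackets, at most
$9\Delta_mS_m^4$ and $16\Delta_mS_m^6$, have finite conditional mean. Thus
(\ref{sym}) says exactly that $\E_{m-1}[\zeta_m]=0$.

Fix $c>0$ and let $I_m$ be the indicator of the event
$\{\pi^n_{m-1}<t,\ \varepsilon_1+\dots+\varepsilon_m\le c\}$, which belongs
to $\mathcal{F}_{\pi^n_{m-1}}$. The $I_m\zeta_m$ are martingale differences
and $\sum_mI_m\varepsilon_m\le c$. By Doob's inequality,
\begin{equation*}
\E\Bigl[\sup_r\Bigl(\sum_{m\le r}I_m\zeta_m\Bigr)^2
+\sum_mI_m\beta_m^2\Bigr]\le5Cc.
\end{equation*}
With probability tending to one, $I_m=1$ for all $m\le N$. As $c$ is
arbitrary,
\begin{equation*}
\max_{r\le N}\Bigl|\sum_{m\le r}\zeta_m\Bigr|\to0,\qquad
\sum_{m\le N}\beta_m^2\to0
\end{equation*}
in probability. Pass to a subsequence along which these limits and the
second limit in (\ref{H}) hold almost surely.

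Now (\ref{mesh}) follows from $\Delta_m\le\beta_m$ and
$n\Delta_m^3\le\beta_m^2$. The bound
\begin{equation*}
\sup_{u\le t}\Bigl|\int_0^u\psi\,\dd s\Bigr|\le
\max_{r\le N}\Bigl|\sum_{m\le r}\zeta_m\Bigr|+\max_{m\le N}\beta_m
\end{equation*}
gives (\ref{avg}) for $\phi=1$, and hence for step functions. In particular
$\sup_n\int_0^t|\xi^n|^2\,\dd s<\infty$, so (\ref{avg}) extends to uniform
limits of step functions. The exceptional null set does not depend on
$\phi$, so below $\phi$ may be random.

\medskip\noindent
{\bf Step 2)}: \emph{$(W,YM^n)$ converges in law to $(W,YM)$.}

\smallskip
Each coordinate of $M^n$ is a standard Brownian motion (on an enlarged space
if necessary) composed with the bracket of that coordinate. By (\ref{avg}),
the brackets converge uniformly. The pairs formed by the Brownian motion and
the bracket are therefore tight, and composition is continuous, so $M^n$ is
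tight in $C([0,t],\re^p)$.

Fix finitely many $s_q\in[0,t]$ and $\lambda_q\in\re^p$, and put
$L^n=\sum_q\lambda_q\cdot M^n(\cdot\wedge s_q)$. Let
$a:[0,t]\to\re^d$ be a deterministic step function, with $L^2$ norm $\|a\|$,
and put $B=\int_0^\cdot a\cdot\dd W$. By (\ref{avg}), almost surely,
\begin{equation*}
\sup_{s\le t}|\langle L^n,B\rangle(s)|\to0,\qquad
\langle L^n\rangle(t)\to Q:=\frac16\sum_{l,j=1}^d\int_0^t
\Bigl(\sum_q1_{\{s\le s_q\}}\lambda_q\cdot\Phi_{l,j}\Bigr)^2H\,\dd s.
\end{equation*}
Given $W$, the variable $\sum_q\lambda_q\cdot M(s_q)$ is centred Gaussian
with variance $Q$. We claim that
\begin{equation}\label{cf}
\E[\chi\,e^{\ii L^n(t)}]\to\E[\chi\,e^{-Q/2}]\qquad
\text{for all bounded $\mathcal{F}_t$-measurable }\chi.
\end{equation}

Let $L^n_K$ be $L^n$ stopped when its bracket reaches $K$. The local
martingale
\begin{equation*}
\exp\bigl\{\ii(L^n_K+B)+\tfrac12\langle L^n_K+B\rangle\bigr\}
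\end{equation*}
is bounded by $\exp(K+\|a\|^2)$, so it has mean one. Since
$\langle L^n_K+B\rangle(t)$ converges boundedly to $(Q\wedge K)+\|a\|^2$ and
$\E[e^{\ii B(t)}]=e^{-\|a\|^2/2}$, we obtain
\begin{equation}\label{weak}
\E\bigl[\chi\,e^{\ii L^n_K(t)+(Q\wedge K)/2}\bigr]\to\E[\chi]
\end{equation}
for $\chi=e^{\ii B(t)}$. As $a$ varies, these variables span a dense
subspace of $L^1(\mathcal{F}_t)$. Indeed, by uniqueness of Fourier
transforms, a bounded variable orthogonal to all of them has conditional
mean zero given any finitely many values of $W$ on $[0,t]$, and so it
vanishes. The exponential in (\ref{weak}) is bounded by $e^{K/2}$, so
(\ref{weak}) holds for every $\chi\in L^1(\mathcal{F}_t)$. Replace $\chi$ by
$\chi e^{-(Q\wedge K)/2}$ and let $K\to\infty$. Since
$\limsup_n\Prob[L^n_K(t)\ne L^n(t)]\le\Prob[Q\ge K]$, this proves
(\ref{cf}).

Take $\chi=e^{\ii\Theta}$ in (\ref{cf}), where $\Theta$ is a linear
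combination of finitely many values of the coordinates of $(W,Y)$. This
shows that the finite-dimensional laws of $(W,Y,M^n)$ converge to those of
$(W,Y,M)$. Tightness and the continuous mapping theorem complete the step.

\medskip\noindent
{\bf Step 3)}: \emph{$\sup_{s\le t}|U^n(s)-Y(s)M^n(s)|\to0$ in probability.}

\smallskip
Write $\bar X^n=X^n(\pi^n(\cdot))$. For $0\le j\le d$, define $R^n_j$ and
$r^n_j$ by
\begin{equation*}
\sqrt n\,\bigl(f_j(\bar X^n)-f_j(X)\bigr)=A_jU^n+R^n_j,\qquad
R^n_j=-\sum_{l=1}^dA_jf_l(X)\,\xi^{n,l}+r^n_j.
\end{equation*}
Then $\dd U^n=\sum_{j=0}^d(A_jU^n+R^n_j)\,\dd W^j$, and (\ref{voc}) gives
the exact identity
\begin{equation}\label{exact}
Y^{-1}U^n-M^n=\sum_{j=1}^d\int_0^\cdot Y^{-1}r^n_j\,\dd W^j
+\int_0^\cdot Y^{-1}\Bigl(R^n_0-\sum_{j=1}^dA_jR^n_j\Bigr)\dd s.
\end{equation}

Fix $K>1$ and let $\sigma_n=t\wedge\inf\{s:|U^n(s)|\ge K\}$. We first argue
for a fixed path. By (\ref{mesh}), uniformly in $s\le\sigma_n$,
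\begin{equation*}
|\bar X^n(s)-X(s)|\le K/\sqrt n+|X(\pi^n(s))-X(s)|\to0.
\end{equation*}
The $f_j$ and $Df_j$ are bounded and uniformly continuous on a neighbourhood
of the compact set $X([0,t])$. Hence, uniformly on $[0,\sigma_n]$,
\begin{equation*}
f_j(\bar X^n)-f_j(X)=(A_j+o(1))(\bar X^n-X),\qquad
f_l(\bar X^n)=f_l(X)+o(1).
\end{equation*}
By (\ref{em}),
$\sqrt n\,(\bar X^n-X)=U^n-\sum_{l=0}^df_l(\bar X^n)\,\xi^{n,l}$. Therefore
\begin{equation*}
|r^n_j|\le o(1)\,(K+|\xi^n|)+O(1)\,|\xi^{n,0}|\qquad\text{on }[0,\sigma_n],
\end{equation*}
and Step~1 gives $\int_0^{\sigma_n}|r^n_j|^2\,\dd s\to0$ almost surely.

The stochastic integrals in (\ref{exact}), stopped at $\sigma_n$, thus have
brackets tending to zero, so they tend to zero uniformly in probability. The
last integral in (\ref{exact}) is a sum of integrals of $r^n_j$ and of
$\xi^{n,l}$, $l\ge1$, against continuous weights independent of $n$. It
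tends to zero uniformly on $[0,\sigma_n]$, by the Cauchy--Schwarz inequality
and (\ref{avg}). Multiplying by $Y$, we obtain
$\sup_{s\le\sigma_n}|U^n-YM^n|\to0$ in probability.

If $\sigma_n<t$, then $|U^n(\sigma_n)|=K$. So for every $\epsilon\in(0,1)$,
\begin{equation*}
\limsup_n\Prob\Bigl[\sup_{s\le t}|U^n-YM^n|>\epsilon\Bigr]\le
\limsup_n\Prob\Bigl[\sup_{s\le t}|YM^n|\ge K-1\Bigr].
\end{equation*}
By Step~2, the right-hand side tends to zero as $K\to\infty$. This proves
Step~3, and Steps~2 and~3 together prove the theorem. \hfill$\square$

\subsection{Proof of Theorem \ref{eff}}
(i) The Laplacians of $|x|^2$ and $|x|^4$ on $\re^d$ are $2d$ and
$4(d+2)|x|^2$. Where $\E_{m-1}[\Delta_m^4]<\infty$, It\^o's formula,
(\ref{ito}) and (\ref{sym}) therefore give
\begin{equation*}
\E_{m-1}[|\Delta_mW|^2]=d\,\E_{m-1}[\Delta_m],\qquad
\E_{m-1}[|\Delta_mW|^4]=\frac{d(d+2)}{3n}\,H_m\,\E_{m-1}[\Delta_m].
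\end{equation*}
Hence
\begin{equation}\label{ratio}
(G^nH^n)(\pi^n_{m-1})=\frac{3d}{d+2}\cdot
\frac{\E_{m-1}[|\Delta_mW|^4]}{(\E_{m-1}[|\Delta_mW|^2])^2}\ge\frac{3d}{d+2}.
\end{equation}
By (\ref{H}), this applies to all $m\le N^n_t$ with probability tending to
one. Letting $n\to\infty$ proves (i).

\smallskip\noindent
(ii) By the strong Markov property and scaling,
$\Delta_m=T_m/(nG(\pi^n_{m-1}))$, where the $T_m$ are i.i.d.\ and $T_m$ is
independent of $\mathcal{F}_{\pi^n_{m-1}}$. For (\ref{gauss}), $T_m=1$. For
(\ref{sphere}), $T_m$ has the law of the exit time of $W$ from the ball of
radius $\sqrt d$, which has mean one and finite moments of all orders. In
both cases we may take $G^n=G$.

The conditional law of the Brownian increments over one step is invariant
under sign changes and permutations of the coordinates. This gives
(\ref{sym}) for some $H^n$. The quotient of moments in (\ref{ratio}) is
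$(d+2)/d$ for (\ref{gauss}) and $1$ for (\ref{sphere}), so we may take
$H^n=H$ as stated.

Fix $u>0$, put $N=N^n_u$, and let $g_-$ and $g_+$ be the minimum and maximum
of $G$ on $[0,u]$. We have $\sum_{m<N}T_m\le ng_+u$. By the law of large
numbers $N$ is finite, so $\pi^n$ is a partition, and $N/n$ is bounded in
probability. Since $\Delta_m\le T_m/(ng_-)$ for $m\le N$,
\begin{equation*}
\sum_{m\le N}\E_{m-1}[\Delta_m^q]=O_{\Prob}(n^{1-q})\quad(q=2,4,6),\qquad
\sum_{m\le N}\Delta_m^2=O_{\Prob}(n^{-1}).
\end{equation*}
The first estimate gives the moment conditions in (\ref{H}) and (\ref{G}).
The second shows that the mesh tends to zero, and the remaining conditions
follow from the uniform continuity of $G$ and $1/G$ on $[0,u]$. Since $u$ is
arbitrary, the conditions hold for every finite stopping time.
\hfill$\square$

\end{document}
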